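\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\TeV{\,{\rm TeV}}
\def\shat{\hat s}
\def\that{\hat t}
\def\uhat{\hat u}
\def\Re{{\rm Re}\,}
\def\ct{\tilde c_1}

\title{Anomalous Gluon Self-Interactions\\ and Forward Dispersion Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy colored matter modifies the gluon vertices through the operator $G^3$
and the gluon propagator through the operator $(DG)^2$. The first is much
harder to measure than the second. Assuming conventional Regge behavior, we
derive sum rules for both coefficients. They imply that the $G^3$ coefficient
is at most one sixth of the $(DG)^2$ coefficient whenever two gluons cannot
excite the new sector in the color ${\bf 27}$. This covers confining theories
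at large $N$, to all orders in their own coupling, and the factor $1/6$ cannot
be lowered. For such theories we estimate from existing dijet data that the
$G^3$ coefficient is below $0.0033\TeV^{-2}$. The best direct limit is
$0.0076\TeV^{-2}$.
\end{abstract}

\section*{Introduction}

Every particle that carries color affects the way gluons interact with one
another, even if it is too heavy to be produced. Simmons and Cho
\cite{SC,CS} proposed to look for such effects in top quark pair production.
They estimated that the LHC could bound the coefficient $C_1/\Lambda^2$ of the
three-field-strength operator $G^3$ by $|C_1|<0.5$ at $\Lambda=2\TeV$. Jet
measurements have since done sixteen times better. All of the strongest
searches face the same obstacle: $G^3$ scarcely interferes with QCD, so the
signal is quadratic in a small coefficient. This paper obtains a limit on $G^3$
from a signal that is linear in the new physics.

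Consider a new sector whose lightest state has mass $M$. It might consist of
colored scalars and fermions, or of the hadrons of a new confining force. We
take it to be a unitary field theory in which color is an anomaly-free global
symmetry, and to communicate with the quarks only through gluons. We work to
leading order in $g_s$, but make no expansion in the couplings of the sector
itself. Below $M$ its effects are contained in
\beq
{\cal L}_{eff}={\cal L}_{QCD}+c_1O_1+\ct\tilde O_1-z\,O_2+O(M^{-4}),
\label{Leff}
\eeq
where $O_1$ is the $G^3$ operator, $\tilde O_1$ is its $CP$-odd partner, and
$O_2$ is the operator $(DG)^2$, which interferes strongly with QCD in
quark-quark scattering.

These coefficients are normally treated as independent. Our aim is to show
that, under two conditions stated below, they obey
\beq
\sqrt{c_1^2+\ct^{\,2}}\;\le\;{z\over6},
\label{main}
\eeq
and to work out what this implies for the gluon self-coupling.

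\section*{Dimension-six operators in ${\cal L}_{eff}$}

We use the metric $(+,-,-,-)$ and $\epsilon_{0123}=1$. For color vectors we
write $(X\times Y)^a=f_{abc}X^bY^c$, so that
$G_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+g_sA_\mu\times A_\nu$. A
complete set of gauge-invariant dimension-six operators made from the gluon
field is
\begin{align}
O_1&=g_sf_{abc}\,G^{a\mu}{}_\nu\,G^{b\nu}{}_\lambda\,G^{c\lambda}{}_\mu,\\
\tilde O_1&=g_sf_{abc}\,\tilde G^{a\mu}{}_\nu\,G^{b\nu}{}_\lambda\,
G^{c\lambda}{}_\mu,\\
O_2&={1\over2}\,D^\mu G^a_{\mu\nu}\,D_\lambda G^{a\lambda\nu},
\end{align}
with $\tilde G_{\mu\nu}={1\over2}\epsilon_{\mu\nu\rho\sigma}G^{\rho\sigma}$. In
the notation of \cite{SC}, $c_1=C_1/\Lambda^2$ and $z=-C_2/\Lambda^2$. The
oblique parameter of \cite{AFPR} is $Z=m_W^2z$.

The operator $O_2$ replaces the propagator $1/q^2$ by $1/q^2-z$. It is
equivalent on shell to a color-octet four-quark interaction and drops out of
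$gg\to gg$. For that reason it has been regarded as having little to say about
the gluon self-coupling \cite{SC}.

\section*{Direct searches}

Helicity selection rules remove the $O(c_1)$ term from every tree-level
$2\to2$ cross section of massless partons \cite{S1}. The $O(c_1^2)$ term is of
the same order as the interference of dimension-eight operators with QCD
\cite{S2}. Top production restores a linear term, but one proportional to
$m_t^2$, so that at high transverse momentum the quadratic term again dominates
\cite{SC,CS}. Three-jet correlations are linear in $c_1$ \cite{DS,HMTV,DM}, but
have not supplied the leading limit.

The best limits have therefore come from the quadratic term. Multijet events
give $|c_1|<0.04\TeV^{-2}$ \cite{KKP,HMTV}, and a reinterpretation of dijet
angular distributions gives $0.031\TeV^{-2}$ \cite{GH}. With $138\,{\rm
fb}^{-1}$ of dijet data, CMS now finds \cite{CMS}
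\beq
|c_1|<0.0076\TeV^{-2}
\label{cms}
\eeq
at 95\% confidence level, with all other anomalous couplings set to zero.

The operator $O_2$ is far more accessible. It enters at first order, and it
acts on the valence quarks that dominate the highest dijet masses. It has been
constrained with 7~TeV LHC data in \cite{DPS,AFPR}.

\section*{Other constraints on $G^3$}

Theory offers some guidance on the size of $c_1$, but none of the existing
results limits it by $z$ in a strongly coupled sector.

One-loop matching gives $c_1/z=1/6$ for a heavy scalar and $-1/24$ for a heavy
fermion, in any representation \cite{HLM}. It says nothing about interacting
sectors. Causality relates anomalous three-point couplings to the mass of new
states, up to an undetermined factor \cite{CEMZ}. Positivity bounds $c_1^2$ by
dimension-eight coefficients \cite{GSU}, whose effects are of the same order as
those of $c_1^2$ itself.

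Sum rules linear in dimension-six coefficients are known for operators
containing scalars and fermions \cite{GW,RR}. Gu and Wang \cite{GW} noticed
that linearly polarized gauge bosons might provide one for $G^3$. They argued,
however, that no consistent sum rule exists, because cross sections could not
produce opposite signs for boson and fermion loops. We will find that one does
exist, and that it produces both signs.

Our derivation borrows several ideas. The sum rules are analogues, for a gluon
target, of the Cabibbo-Radicati relation for isovector photons \cite{CR}. They
are also color-odd relatives of the light-by-light sum rules \cite{PV}. The use
of an empty isospin-two channel to obtain positivity is familiar from large-$N$
pion scattering \cite{AR,MPS}. Amplitudes, form factors and two-point functions
were combined into one positive matrix in \cite{KKPen}.

\section*{The forward gluon amplitude}

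Forward gluon scattering is singular because of one-gluon exchange. We avoid
the singularity by treating the gluons as a classical background and studying
the effective action of the new sector alone. Since that sector has a mass gap,
its effective action has a derivative expansion whose dimension-six part is
given by Eq.~\ref{Leff}.

Only an $SU(2)$ subgroup of color is needed. Define the color vectors
$e=(1,i,0)/\sqrt2$ and $n=(0,0,1)$, for which $e\times e^*=-in$. Gluons of
color $e$ and $e^*$ carry opposite unit charges under $T^3$. Let them collide
with momenta $p=(\omega,0,0,\omega)$ and $q=(\omega,0,0,-\omega)$, so that
$s=4\omega^2$. With $i=1,2$ and $\alpha=0,3$, the background is
\begin{align}
A_i&=e\,\varepsilon_i\,{\rm e}^{-ip\cdot x}
 +e^*\eta_i\,{\rm e}^{-iq\cdot x}+{\rm c.c.},\nonumber\\
A_\alpha&={g_s\xi\over s}\,n\,(p-q)_\alpha\,{\rm e}^{-i(p+q)\cdot x}
 +{\rm c.c.}
\label{bkg}
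\end{align}
The longitudinal wave represents a virtual $s$-channel gluon. We count its
amplitude $\xi$ as being of order $\varepsilon\eta$, but otherwise leave it
free.

The forward amplitude $F(s)$ is the $x$-independent term of order
$|\varepsilon|^2|\eta|^2$ in the effective Lagrangian of the new sector. It is
a quadratic form in $\xi$ and the tensor $E_{ij}=\varepsilon_i\eta_j$, and
extends by linearity to arbitrary $E_{ij}$. We split this tensor into the two
$J_z=0$ combinations
\beq
S=E_{11}+E_{22},\qquad P=E_{12}-E_{21},
\eeq
and the symmetric traceless part $E^{(2)}$, which has $J_z=\pm2$. Then
$\|E\|^2={1\over2}|S|^2+{1\over2}|P|^2+\|E^{(2)}\|^2$.

At low energy $F(s)=F_0+sF_1+O(s^2)$. By dimensional analysis the constant
comes from the renormalization of $G^2$, and the slope $F_1$ comes entirely from
the three dimension-six operators. We evaluate them in turn.

In $O_2$, the transverse components $D^\mu G_{\mu j}$ begin at third order in
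the waves, since $\Box A_j=0$, and so do not contribute. The longitudinal
components begin at second order:
\begin{align}
D^\mu G_{\mu\alpha}&=\partial^\beta G_{\beta\alpha}
 +g_sA_i\times\partial_\alpha A_i\nonumber\\
&=g_sn\Bigl[\,2p_\alpha|\varepsilon|^2-2q_\alpha|\eta|^2
 +\bigl\{(S-\xi)(p-q)_\alpha\,{\rm e}^{-i(p+q)\cdot x}+{\rm c.c.}\bigr\}\Bigr].
\label{eom}
\end{align}
No wave of momentum $p-q$ appears, because $e\times e=0$. Squaring, with
$2p\cdot q=s$ and $(p-q)^2=-s$, we find
\beq
O_2\;\to\;-g_s^2s\,\bigl(2\|E\|^2+|S-\xi|^2\bigr).
\label{O2val}
\eeq

In $O_1$, every nonzero term contains two mixed components $G_{\alpha i}$ and
one factor of $G_{12}$ or $G_{03}$. To the order we need,
\beq
O_1=6g_s\,(K\cdot G_{12}+L\cdot G_{03}),\qquad
K=\partial^\alpha A_1\times\partial_\alpha A_2,\qquad
L=\partial_0A_i\times\partial_3A_i .
\eeq
Neither $K$ nor $L$ has a constant part. The coefficients of
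$n\,{\rm e}^{-i(p+q)\cdot x}$ in the four factors are
\beq
K:\ {is\over2}P,\qquad L:\ {is\over2}S,\qquad
G_{12}:\ -ig_sP,\qquad G_{03}:\ ig_s\xi .
\eeq
The trilinear form defining $O_1$ is a sum of purely self-dual and purely
anti-self-dual terms, so the dual in $\tilde O_1$ may be placed on any one of
its factors. We thus obtain $\tilde O_1$ from $O_1$ by substituting
$G_{12}\to-G_{03}$ and $G_{03}\to G_{12}$. Hence
\beq
O_1\;\to\;6g_s^2s\,\bigl(\Re S\xi^*-|P|^2\bigr),\qquad
\tilde O_1\;\to\;-6g_s^2s\,\Re P^*(S+\xi).
\label{O1val}
\eeq

Combining Eqs.~\ref{O2val} and \ref{O1val} gives the slope
\beq
{F_1\over g_s^2}=z\bigl(2\|E\|^2+|S-\xi|^2\bigr)
+6c_1\bigl(\Re S\xi^*-|P|^2\bigr)-6\ct\,\Re P^*(S+\xi).
\label{slope}
\eeq
The choice $\xi=S$ is special. By Eq.~\ref{eom}, it makes the longitudinal wave
equal to the one that the colliding gluons generate through the QCD three-gluon
vertex. In that case
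\beq
{F_1\over g_s^2}=(z+6c_1)|S|^2+(z-6c_1)|P|^2-12\ct\,\Re SP^*
+2z\|E^{(2)}\|^2 .
\label{slopephys}
\eeq
Notice that $z$ appears here even though it cancels from the full $gg\to gg$
amplitude. The term that cancels it belongs to the $t$-channel gluon exchange
that we have left out.

\section*{Sum rules and gluon self-interactions}

We next relate the slope to the production of new states. We take $F(s)$ to
have the usual analyticity of a forward amplitude in a theory with a gap, so
that its only singularities lie on the real axis at $|s|\ge M^2$. For $s>0$,
unitarity gives the absorptive part
\beq
\rho(s)={1\over2}\sum_X(2\pi)^4\delta^4(p+q-p_X)\,
\bigl|{\cal A}(E,\xi\to X)\bigr|^2\;\ge\;0,
\label{rho}
\eeq
where $X$ runs over the states of the new sector. For $\xi=S$ and $\|E\|=1$,
this is $s$ times the physical cross section $\sigma(gg\to X)$ for gluons of
opposite color charge.

The left-hand cut follows from crossing. Sending $q\to-q$ changes the color of
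the second incoming gluon from $e^*$ to $e$, and exchanges its initial and final
polarization indices. We denote this exchange by $\Gamma$, and quantities for
gluons of like color by a bar. The terms in $F$ that contain $\xi$ come from
two- and three-point functions of the color current. They have no left-hand
cut.

Our first condition concerns high energies:
\beq
{F(s)-F(-s)\over s}\to0\qquad{\rm as}\quad|s|\to\infty .
\label{regge}
\eeq
Since no gluon is exchanged in $F$, this says that the new sector has no
odd-signature Regge singularity at or above $J=1$ at $t=0$. In a QCD-like theory
the relevant trajectory is that of the $\rho$, with intercept near $1/2$. A
Pomeron is allowed, since it cancels in the difference. The same assumption
underlies the sum rules of \cite{CR,PV}, and it excludes a $G^3$ term added to
the fundamental Lagrangian by hand. Applying Cauchy's theorem to
$[F(s)-F(-s)]/s^2$ now yields
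\beq
F_1={1\over\pi}\int_{M^2}^\infty{ds\over s^2}\,
\bigl[\rho(s)-\bar\rho^{\,\Gamma}(s)\bigr].
\label{disp}
\eeq

To write this in terms of cross sections, set $\xi=S$ and introduce the
projectors onto the three kinds of polarization state,
\beq
\Pi_S={1\over2}\delta_{ij}\delta_{kl},\qquad
\Pi_P={1\over2}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),\qquad
\Pi_2=1-\Pi_S-\Pi_P .
\eeq
Exchanging $j\leftrightarrow l$ gives
$\Pi_S^\Gamma={1\over2}(\Pi_S-\Pi_P+\Pi_2)$,
$\Pi_P^\Gamma={1\over2}(\Pi_P-\Pi_S+\Pi_2)$ and $\Pi_2^\Gamma=\Pi_S+\Pi_P$. Let
$\sigma_S$, $\sigma_P$ and $\sigma_2$ be the corresponding cross sections, the
last averaged over its two states, and write
$I[\sigma]=\pi^{-1}\int ds\,\sigma/s$. Tracing Eq.~\ref{disp} with each
projector and using Eq.~\ref{slopephys}, we obtain three sum rules:
\begin{align}
2g_s^2(z+6c_1)&=I\bigl[\sigma_S-\bar\sigma_2
 -\tfrac12(\bar\sigma_S-\bar\sigma_P)\bigr],\label{srS}\\
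2g_s^2(z-6c_1)&=I\bigl[\sigma_P-\bar\sigma_2
 +\tfrac12(\bar\sigma_S-\bar\sigma_P)\bigr],\label{srP}\\
2g_s^2z&=I\bigl[\sigma_2-\tfrac12(\bar\sigma_S+\bar\sigma_P)\bigr].\label{sr2}
\end{align}
Gluons with parallel and perpendicular linear polarizations have
$\sigma_\parallel-\sigma_\perp={1\over2}(\sigma_S-\sigma_P)$. The difference of
the first two sum rules is therefore
\beq
c_1={1\over12\pi g_s^2}\int_{M^2}^\infty{ds\over s}\,
\bigl[(\sigma_\parallel-\sigma_\perp)
-(\bar\sigma_\parallel-\bar\sigma_\perp)\bigr].
\label{srG3}
\eeq
The $G^3$ coefficient thus measures a polarization asymmetry, and $z$ measures
the corresponding unpolarized rate. This is why one can bound the other.

Two gluons of like color have $T^3=2$, a value found only in the ${\bf 27}$ of
${\bf 8}\otimes{\bf 8}$. Our second condition is that the new sector cannot be
produced in this channel:
\beq
\bar\rho(s)=0 .
\label{no27}
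\eeq
Eqs.~\ref{rho} and \ref{disp} then show that $F_1\ge0$ for every $E$ and $\xi$.
In particular, Eq.~\ref{slopephys} requires
\beq
\begin{pmatrix}z+6c_1&-6\ct\\-6\ct&z-6c_1\end{pmatrix}\ge0 .
\eeq
The eigenvalues of this matrix are $z\pm6(c_1^2+\ct^{\,2})^{1/2}$, which proves
Eq.~\ref{main}.

The freedom to vary $\xi$ gives slightly more. For $S=1$ and $P=E^{(2)}=0$, the
right-hand side of Eq.~\ref{slope} is $z+z(1-\xi)^2+6c_1\xi$. Its minimum, at
$\xi=1-3c_1/z$, is $z+6c_1-9c_1^2/z$. Requiring this to be non-negative
strengthens the bound on negative $c_1$, and we arrive at
\beq
-{\sqrt2-1\over3}\,z\;\le\;c_1\;\le\;{z\over6}.
\label{window}
\eeq

If Eq.~\ref{no27} fails, the sum rules tell us how far the bound can move. Let
$\sigma={1\over4}(\sigma_S+\sigma_P+2\sigma_2)$ be the unpolarized cross
section. Dropping the non-negative terms $\sigma_S$ and $\sigma_P$ from
Eqs.~\ref{srS} and \ref{srP} gives $6|c_1|\le z+I[\bar\sigma]/g_s^2$. The
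polarization average of the three sum rules is $2g_s^2z=I[\sigma-\bar\sigma]$.
Hence, for a sector with $z>0$ in which the two integrals converge separately,
\beq
|c_1|\;\le\;{z\over6}\;{1+r\over1-r},\qquad
r={I[\bar\sigma]\over I[\sigma]} .
\label{rbound}
\eeq
If a Pomeron makes them diverge, the same steps apply with the integrals cut
off at a finite energy. The remaining tails of the convergent integrals in
Eqs.~\ref{srS}--\ref{sr2} must then be added as an error term.

\section*{Models of new color physics}

We first test the sum rules on a free color triplet of mass $m$. The
amplitude for $gg\to Q\bar Q$ is the QED amplitude times the color matrix
$\zeta\,T^aT^b+(1-\zeta)\,T^bT^a$, where $\zeta=(1+\beta\cos\theta)/2$
\cite{GHL}. This matrix vanishes for like colors. For opposite colors its square
has trace $[\zeta^2+(1-\zeta)^2]/4$. With $w=p_\perp^2/(m^2+p_\perp^2)$ and
$h=\zeta(1-\zeta)$ we have $s=m^2/[h(1-w)]$, so that
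\beq
I[\sigma]={g_s^4\over64\pi^2m^2}\int_0^1d\zeta\;h\,(1-2h)\int_0^1dw\;
|{\cal A}_{QED}|^2 .
\eeq
Table~\ref{tab1} lists the squared QED amplitudes and the resulting integrals.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cc|cc}
\hline
&\multicolumn{2}{c|}{complex scalar}&\multicolumn{2}{c}{Dirac fermion}\\
state&$|{\cal A}_{QED}|^2$&$I$&$|{\cal A}_{QED}|^2$&$I$\\
\hline
$S$&$8(1-w)^2$&4&$4(1-w)/h-16(1-w)^2$&12\\
$P$&0&0&$4(1-w)/h$&20\\
$2$&$4w^2$&2&$4w/h-8w^2$&16\\
\hline
\end{tabular}
\caption{Squared pair-production amplitudes for unit charge, summed over final
spins, and the integrals $I$ in units of $g_s^4/(960\pi^2m^2)$.}
\label{tab1}
\end{table}

In both cases $I[\sigma_S+\sigma_P]=2I[\sigma_2]$, as the sum rules demand. The
coefficients come out as
\beq
z={g_s^2\over960\pi^2m^2},\quad c_1={z\over6}\quad{\rm(scalar)};\qquad
z={g_s^2\over120\pi^2m^2},\quad c_1=-{z\over24}\quad{\rm(fermion)}.
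\eeq
All four agree with the one-loop effective Lagrangian \cite{HLM}. The two signs
of $c_1$ arise because scalar pairs are made preferentially by parallel
polarizations and fermion pairs by perpendicular ones. The scalar saturates
Eq.~\ref{main}, so the constant $1/6$ is the best possible.

The bound becomes informative when the new particles interact. Take any
renormalizable theory of massive scalars and fermions that are color triplets
or singlets. Each particle has $|T^3|\le1/2$, so a state with $T^3=2$ contains
at least four of them. A four-particle cut first appears at three loops.
Eq.~\ref{no27} therefore holds through two loops, for arbitrary masses and
couplings.

The most important case is a confining $SU(N)$ theory whose massive, vectorlike
``techniquarks'' lie in the fundamental of $SU(N)$. At leading order in $1/N$,
the intermediate states in current correlators are single mesons \cite{largeN}.
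If the techniquarks are color triplets, these mesons lie in
${\bf 3}\otimes\bar{\bf 3}={\bf 1}\oplus{\bf 8}$. Eq.~\ref{no27} then holds at
any value of the 't~Hooft coupling.

Other color representations $R$ reduce to this case. The coefficients in
Eq.~\ref{Leff} are fixed by the $\delta_{ab}$ part of the two-current correlator
and the $f_{abc}$ part of the three-current correlator. At leading order each
contains a single techniquark loop, so both depend on $R$ only through its
Dynkin index $T(R)$. A species in $R$ therefore contributes $2T(R)$ times as
much as a triplet of the same mass. Eqs.~\ref{main} and \ref{window} are
preserved under sums with positive weights. Given Eq.~\ref{regge}, they hold at
large $N$ for every assignment of color representations.

Some theories lie outside our assumptions. Elementary colored vectors violate
Eq.~\ref{regge} at fixed order in perturbation theory. Squarks and gluinos
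together couple directly to quarks, and generate four-quark operators other than
$O_2$. Composite gluons cannot be treated as a background for a separate sector.

\section*{Dijet production}

We now turn limits on $z$ into limits on $c_1$. The inequality holds at the
scale $M$. Running to lower scales reduces $c_1$ faster than $z$ \cite{SC,CS},
so it is safe to apply it at the scale of the measurement. As in the direct
searches, we suppose that $M$ lies above the momentum transfers being probed.

The fit of \cite{AFPR} to 7~TeV jet data gives $Z\lesssim5\times10^{-4}$, or
$z\lesssim0.08\TeV^{-2}$. By Eq.~\ref{main}, this already implies
$|c_1|\lesssim0.013\TeV^{-2}$, which is stronger than every direct limit that
preceded Eq.~\ref{cms}.

To compare with Eq.~\ref{cms} we need a limit on $z$ from the same data. CMS
\cite{CMS} excludes the constructively interfering contact term
$-(2\pi/\Lambda_{LL}^2)(\bar q_L\gamma^\mu q_L)^2$ for $\Lambda_{LL}<37\TeV$. A
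positive $z$ also interferes constructively, so we may compare the two signals.
Define $y=1/(\alpha_s\Lambda_{LL}^2)$ and
$v=\that\uhat/\shat^2=\chi/(1+\chi)^2$, where $\chi$ is the usual dijet angular
variable and $v\le1/4$. We average the squared quark-quark amplitudes over spins
and colors, add the $\that\leftrightarrow\uhat$ term for distinct flavors, and
remove a factor $8g_s^4/(9v^2)$. The tree-level results \cite{AFPR,ELP} become
\beq
\renewcommand{\arraystretch}{1.4}
\begin{array}{lll}
&qq\to qq&qq'\to qq'\\
{\rm QCD}:&1-\frac{10}3v+v^2&1-3v+v^2\\
O_2:&z\shat\,v(\frac53-3v)+(z\shat)^2v^2(\frac76-v)\quad&
 z\shat\,v(2-3v)+(z\shat)^2v^2(\frac32-v)\\
{\rm contact}:\quad&y\shat\,v+3(y\shat)^2v^2&\frac94(y\shat)^2v^2 .
\end{array}
\eeq
The $qg$ and $gg$ backgrounds are proportional to
$1-\frac{25}9v+\frac{11}9v^2$ and $(1-v)^3$, respectively. We neglect
antiquarks, which are rare at these dijet masses.

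At $z=2y$, the $O_2$ signal exceeds the contact signal by
\beq
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
qq:\quad&y\shat\,v(\frac73-6v)+(y\shat)^2v^2(\frac53-4v),\\
qq':&2y\shat\,v(2-3v)+(y\shat)^2v^2(\frac{15}4-4v).
\end{array}
\eeq
All four terms are positive. Because CMS normalizes its distributions, we must
also check that their ratio to the background grows toward central angles, that
is, with $v$. Every background decreases with $v$, and every term above
increases, except for $v(\frac73-6v)$ when $v>7/36$. In that range the
logarithmic derivative of this term is at least $-3.2$, while that of each
background is below $-3.7$. The ratio therefore grows for any mixture of
partons. Raising $z$ above $2y$ only adds increasing terms.

For $z\ge2y$, then, the leading-order excess over QCD is both larger and more
steeply central than that of the contact term, at every angle and dijet mass.
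Taking $\Lambda_{LL}=37\TeV$ and $\alpha_s=0.075$, we estimate
\beq
z<0.02\TeV^{-2}.
\label{zlim}
\eeq
This is a comparison of parton-level signals and not a new fit to the data. It
does, however, leave a wide margin. The identical-quark interference at $z=2y$
is between 1.8 and 3 times that of the excluded contact term, and distinct
flavors interfere only with $O_2$. Next-to-leading-order corrections to the
signal are expected to be 10--20\% \cite{AFPR}. Eq.~\ref{zlim} corresponds to
$Z<1.3\times10^{-4}$, which is within the range projected in \cite{AFPR} for
less than a third of the present luminosity.

Inserting Eq.~\ref{zlim} into Eq.~\ref{window} gives
\beq
-0.0028\TeV^{-2}<c_1<0.0033\TeV^{-2}.
\label{final}
\eeq
If like-color production is allowed, Eq.~\ref{rbound} still improves on
Eq.~\ref{cms} for $r$ up to $0.39$. Table~\ref{tab2} collects the limits.

\begin{table}[ht]
\centering
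\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcc}
\hline
method&signal&limit on $|c_1|$ (TeV$^{-2}$)\\
\hline
$t\bar t$ production, projected \cite{SC}&mainly $c_1^2$&0.125\\
multijets \cite{KKP}&$c_1^2$&0.04\\
dijets, $36\,{\rm fb}^{-1}$ \cite{GH}&$c_1^2$&0.031\\
dijets, $138\,{\rm fb}^{-1}$ \cite{CMS}&$c_1^2$&0.0076\\
\hline
Eq.~\ref{main} with the 7 TeV fit of \cite{AFPR}&$z$&0.013\\
Eq.~\ref{main} with the estimate in Eq.~\ref{zlim}&$z$&0.0033\\
\hline
\end{tabular}
\caption{Limits on the $G^3$ coefficient. The first four rows set the other
operators to zero. The last two apply to sectors that couple to quarks only
through gluons and obey Eqs.~\ref{regge} and \ref{no27}.}
\label{tab2}
\end{table}

Little room is left for $G^3$ in top production. At $90^\circ$ and
$\shat\gg m_t^2$, the matrix element of \cite{SC} changes the $gg\to t\bar t$
rate by the fraction ${81\over7}c_1^2\shat^2$. By Eq.~\ref{final}, this is at
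most about $0.2\%$ at $p_\perp=1\TeV$.

\section*{Conclusions}

The gluon self-coupling and the gluon propagator are not independent probes of
new color physics. Their dimension-six coefficients are dispersion integrals
over the same production cross sections, one weighted by a polarization
asymmetry and the other not. When two gluons cannot excite the new sector in the
color ${\bf 27}$, the $G^3$ coefficient is at most one sixth of the $(DG)^2$
coefficient.

This result rests on the high-energy condition in Eq.~\ref{regge}, and it does
not replace direct searches for theories outside the class we have described.
Within that class, which includes confining sectors at large $N$, quark-quark
scattering is the more sensitive test of the three-gluon vertex. Its signal is
linear in the new physics, so dimension-eight operators do not compete at the
same order. A dedicated experimental fit for $z$ should sharpen our estimate.

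For $\Lambda=2\TeV$, Eq.~\ref{final} corresponds to $|C_1|<0.013$. This may be
compared with $0.5$ anticipated from top production and $0.030$ from the best
direct search. If $C_1$ is set to $4\pi$ instead, the lower bounds on $\Lambda$
are about 10~TeV from top production, 41~TeV from the direct search, and 62~TeV
from the sum rules.

\end{document}
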